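\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Spherically symmetric Euler flow outside a ball]
{Global Entropy Solutions to the Spherically Symmetric Full Euler Equations outside a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional, spherically symmetric, non-isentropic Euler equations outside a solid ball. We prove that a global entropy solution exists whenever the initial data are close to a state of rest in a weighted $BV$ norm. The weighted variation stays small for all time, and no assumption is made on the number or arrangement of the shocks. The geometric source term is neither integrable nor dissipative. We measure waves relative to profiles for which its linear part produces no reflection, and construct a fractional-step random choice scheme that preserves this cancellation at every step. A weighted Glimm-type functional is then a supermartingale. We also show that, for any $\beta<1$ and suitably localized data, the pressure and velocity return to rest at the rate $t^{-\beta}$ in total variation, while the entropy tends to a stationary profile.
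\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the spherically symmetric motion of a compressible gas outside a solid ball in $\R^3$. Taking the radius of the ball as the unit of length, the flow is described for $t>0$ and $r>1$ by
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\rho+\partial_r(\rho u)=-\tfrac2r\rho u,\\
&\partial_t(\rho u)+\partial_r(\rho u^2+p)=-\tfrac2r\rho u^2,\\
&\partial_t(\rho E)+\partial_r\big((\rho E+p)u\big)=-\tfrac2r(\rho E+p)u.
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$, $p$ are the density, radial velocity and pressure, and $E=e+u^2/2$. The internal energy $e$, temperature $T$ and entropy $S$ obey $de=T\,dS-p\,dv$, where $v=1/\rho$. Admissible flows satisfy
\begin{equation}\label{second}
\partial_t(\rho S)+\partial_r(\rho uS)\ge-\tfrac2r\rho uS.
\end{equation}

We use $U=(p,u,S)$ as the unknown, and define the sound speed by $c^{-2}=\partial_p\rho(p,S)$. Smooth solutions satisfy
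\begin{equation}\label{prim}
U_t+A(U)U_r=\frac{g(U)}r,\qquad
A=\begin{pmatrix}u&\rho c^2&0\\ v&u&0\\0&0&u\end{pmatrix},\qquad
g=\begin{pmatrix}-2\rho c^2u\\0\\0\end{pmatrix}.
\end{equation}
Each of the four pairs
\begin{equation}\label{pairs}
(\eta,q)=(\rho,\rho u),\quad(\rho u,\rho u^2+p),\quad(\rho E,(\rho E+p)u),\quad(-\rho S,-\rho uS)
\end{equation}
satisfies $\nabla q=\nabla\eta\,A$, and its source term is $\nabla\eta\cdot g/r$. The initial and boundary conditions are
\begin{equation}\label{data}
U(0,r)=\bar U(r),\qquad u(t,1)=0.
\end{equation}

Fix a state of rest $U_\infty=(p_\infty,0,S_\infty)$ and a number $\beta\in[0,1)$. Our hypotheses are as follows.
\begin{enumerate}
\item[$\mathbf{(H_1)}$] The functions $\rho(p,S)$ and $e(p,S)$ are smooth near $(p_\infty,S_\infty)$, and $\rho$, $T$, $\partial_p\rho$, $\partial_p^2v$ are positive there.
\item[$\mathbf{(H_2)}$] The data $\bar U$ have bounded variation, $\bar U(\infty)=U_\infty$, and
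\[
\int_{(1,\infty)}r^{1+\beta}\,|d\bar U|(r)\le\varepsilon .
\]
\end{enumerate}
Every polytropic gas with $\gamma>1$ satisfies $\mathbf{(H_1)}$. We choose the units of mass and time so that $\rho=c=1$ at $U_\infty$.

\begin{definition}[Entropy solutions]\label{def}
Let $U\in C([0,\infty);L^1_{\rm loc})$ take values near $U_\infty$. For $\psi\in C_c^\infty([0,\infty)\times[1,\infty))$, put
\[
\mathcal N(U;\eta,\psi)=\iint\Big(\eta\psi_t+q\psi_r+\frac{\nabla\eta\cdot g}{r}\psi\Big)dr\,dt+\int_1^\infty\eta(\bar U)\psi(0,r)\,dr .
\]
We call $U$ an entropy solution of \eqref{euler} and \eqref{data} if
\begin{enumerate}
\item[\rm(i)] $\mathcal N=0$ for $\eta=\rho$, $\eta=\rho E$ and all $\psi$;
\item[\rm(ii)] $\mathcal N=0$ for $\eta=\rho u$ and all $\psi$ vanishing on $r=1$;
\item[\rm(iii)] $\mathcal N\ge0$ for $\eta=-\rho S$ and all $\psi\ge0$.
\end{enumerate}
\end{definition}

For a solution of locally bounded variation, (i) forces the trace of $u$ on $r=1$ to vanish.

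For plane waves, Glimm \cite{Gl} constructed global entropy solutions for all data of small variation. His theorem was extended to source terms that are small in $L^1(dr)$ by Liu \cite{Liu} and Amadori--Gosse--Guerra \cite{AGG}, and to dissipative source terms by Dafermos--Hsiao \cite{DH}. The source in \eqref{euler} is of neither type. Its coefficient $1/r$ is not integrable, and it amplifies the waves that travel inward. It also makes each wave emit reflected waves, whose total strength diverges logarithmically unless their signs are taken into account.

Yang \cite{Ya} studied this difficulty for barotropic flow near rest. For a model in which all waves move at constant speeds, he obtained uniform bounds on the variation by finding cancellations between reflections of different orders. He proposed this as a first step toward the Euler equations outside a ball, where the times at which the cancellations occur are no longer under control.

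Global weak solutions have been obtained by other means when the entropy is constant. Makino--Mizohata--Ukai \cite{MMU} treated the isothermal gas outside a ball. For the isentropic gas, compensated compactness gives solutions with large data, outside a ball \cite{CG,Ts} and in the whole space \cite{CP,CWa}. That method gives no bound on the variation and is not available for \eqref{euler}. Glimm's scheme has also been applied to perturbations of self-similar flows with a leading shock, such as conical flows \cite{LL} and piston flows \cite{CWZ}.

Another line of work concerns smooth or piecewise smooth flows. It includes breakdown and lifespan estimates \cite{Si,Go}, the local development of a spherical shock \cite{Yin,CL}, and maximal classical developments \cite{ASY}. Ginsberg--Rodnianski \cite{GR} proved the global stability of two-shock configurations in the irrotational model. To our knowledge, no global existence theorem for \eqref{euler} with general small data has been available, with or without the ball.

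We prove such a theorem for the exterior problem. If $\varepsilon$ is small, there is a global entropy solution with
\[
\sup_{t\ge0}\TV\{r(U(t,\cdot)-U_\infty)\}\le C\varepsilon,\qquad
\TV\{(p,u)(t,\cdot)\}\le C\varepsilon(1+t)^{-\beta};
\]
see Theorems \ref{exist} and \ref{asym}. The proof also applies to barotropic flow, where it gives the uniform bound sought in \cite{Ya}.

Our starting point is the method of Chen--Kuang--Zhang \cite{CKZ} for steady reacting flow past a bending wall, which builds on Chen--Wagner \cite{CW}. There the source is inserted by fractional steps, whose total effect is finite because the reactant decays. Each weak wave also carries a weight that records how much of a strong rarefaction it has yet to cross. We have no decaying reactant, so the weights must themselves make the fractional steps summable. We proceed in two stages.

We first remove the non-integrable part of the source. The approximate solutions are built from the profiles $p=p_\infty+P/r$, $u=b/r^2$, and the jumps between them are multiplied by $r$. What remains of the source in the interior is quadratic, and it acts on a wave at the rate $O(\varepsilon/r^2)$. Building a scheme from non-constant profiles goes back to Liu \cite{Liu}. Redistributing a source by a nonlocal change of unknown is an idea of Dafermos \cite{Da}. In a random choice scheme, however, waves move at the correct speed only on average, and this would destroy the cancellation. We therefore add a nonlocal correction to the velocity whose mean is negligible. It restores the cancellation for every outcome of the sampling.

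We then give each acoustic wave a weight that records how much of the remaining coupling it has yet to cross. The decrease of these weights gives an integrated local decay estimate, in the spirit of Morawetz \cite{Mo}. This estimate pays for all the fractional steps. The resulting functional decreases in conditional expectation, which is enough for a uniform bound.

In \S2 we collect the facts needed about the Riemann problem, and in \S3 we introduce the profiles. The scheme is defined in \S4 and the functional in \S5. The two steps of the scheme are estimated in \S6 and \S7. The existence theorem is proved in \S8, and the asymptotic behavior in \S9. Throughout, $C$ and the bounds in $O(\cdot)$ depend only on the equation of state, $U_\infty$ and $\beta$, unless stated otherwise.

\section{Riemann Problem}

In this section we consider the planar system, that is, \eqref{euler} with zero right-hand side. All states lie in a small neighborhood of $U_\infty$. There the speeds of the 1-waves lie in $(-2,-\frac12)$, those of the 3-waves lie in $(\frac12,2)$, and $|u|<\frac12$. We call the waves of the families 1 and 3 \emph{acoustic}.

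\subsection{Wave curves and interactions}
Let $\Phi_i(\alpha_i;U)$ be the right state joined to the left state $U$ by an $i$-wave. The strength $\alpha_i$ is the jump of $p$ for $i=1,3$, and the jump of $S$ for $i=2$. For $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, set
\[
\Phi(\alpha;U)=\Phi_3\big(\alpha_3;\Phi_2(\alpha_2;\Phi_1(\alpha_1;U))\big),\qquad
J(\alpha;U)=\Phi(\alpha;U)-U,
\]
and $\alpha^a=|\alpha_1|+|\alpha_3|$. An $i$-wave and a $k$-wave to its right \emph{approach} if $i>k$, or if $i=k\ne2$ and at least one of them is a shock.

The following facts are classical; see \cite{La,Gl} and \cite[Chapters 17--19]{Sm}. The independence of $u$ is Galilean invariance.

\begin{lemma}\label{lax}
\begin{enumerate}
\item[\rm(i)] The maps $\Phi_i$ are $C^2$, and $J$ does not depend on $u$. We have $\Phi_2=U+(0,0,\alpha_2)$ and
\[
\Phi_i=U+\alpha_i\big(1,a_i(\alpha_i;U),s_i(\alpha_i;U)\big),\qquad i=1,3,
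\]
where $a_i,s_i\in C^1$, $a_1(0;U_\infty)=-1$, $a_3(0;U_\infty)=1$ and $s_i(0;U)=0$.
\item[\rm(ii)] The Riemann problem with states $U^\mp$ has a self-similar solution $R(\xi)$. Its strengths are $\alpha=\mathcal A(U^-,U^+-U^-)$, where $\mathcal A$ is $C^2$, does not depend on $u^-$, and satisfies $\mathcal A(U,0)=0$. For the pairs \eqref{pairs},
\begin{equation}\label{fan}
\int_\R\big(\eta(R(\xi))-\eta(U^{\sgn\xi})\big)d\xi\le q(U^-)-q(U^+),
\end{equation}
with equality for the first three pairs.
\item[\rm(iii)] If $\Phi(\alpha';\Phi(\alpha;U))=\Phi(\gamma;U)$, then $|\gamma-\alpha-\alpha'|\le C\sum|\alpha_i||\alpha_k'|$, the sum being over approaching pairs.
\end{enumerate}
\end{lemma}

The next lemma describes the effect of rescaling a group of waves.

\begin{lemma}\label{dil}
Let $\kappa$ be close to $1$. Suppose that $\tilde p-p_\infty=\kappa(p-p_\infty)$, $\tilde S=S$ and $\tilde\alpha=(\kappa\alpha_1,\alpha_2,\kappa\alpha_3)$. Then
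\[
\big|\operatorname{diag}(\kappa,\kappa,1)J(\alpha;U)-J(\tilde\alpha;\tilde U)\big|
\le C|\kappa-1|\big(|p-p_\infty|+\alpha^a\big)\alpha^a .
\]
\end{lemma}

\begin{proof}
The contact waves contribute the same vector to both terms. For the acoustic waves, the arguments of $a_i$ and $s_i$ in the two terms differ by $O(|\kappa-1|(|p-p_\infty|+\alpha^a))$, apart from the irrelevant velocity. Since $s_i=O(\alpha_i)$, the missing factor $\kappa$ in the third component costs $O(|\kappa-1|\alpha_i^2)$.
\end{proof}

\subsection{The Riemann problem at the wall}
By the implicit function theorem, each state $U^+$ can be written uniquely as $\Phi_3(\mathfrak a;U^-)$ with $u^-=0$. The strength $\mathfrak a=\mathfrak a(U^+)$ is a $C^2$ function with
\begin{equation}\label{wall}
\mathfrak a(p,0,S)=0,\qquad \nabla\mathfrak a(U_\infty)=(0,1,0).
\end{equation}
In particular, $|\partial_S\mathfrak a|\le C|u^+|\le C|\mathfrak a|$. We regard this single 3-wave as the Riemann solution at the wall.

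\section{Spherical Profiles}

The choice of profiles is suggested by the linearized equations
\[
p_t+u_r+2u/r=0,\qquad u_t+p_r=0 .
\]
Put $P=r(p-p_\infty)$ and $w_\pm=\frac12\big(P_r\pm r^{-1}(r^2u)_r\big)$. Then $(\partial_t\pm\partial_r)w_\pm=0$, so these densities are transported without reflection. At the wall, $\Pi=P(t,1)$ satisfies
\[
\dot\Pi=-\Pi+2w_-,\qquad w_+=\Pi-w_- .
\]
Thus the wall pressure is damped, and it emits outgoing waves as it relaxes.

The densities $w_\pm$ vanish precisely on the profiles
\begin{equation}\label{profile}
U(r)=\Big(p_\infty+\frac Pr,\ \frac b{r^2},\ S\Big),\qquad P,\ b,\ S\ \text{constant}.
\end{equation}
These solve $U_r=k(U)/r$ with $k(U)=(p_\infty-p,\,-2u,\,0)$. They are not steady solutions of \eqref{prim}. The defect is $f/r$, where
\begin{equation}\label{f}
f(U)=g(U)-A(U)k(U)=\big(u(p-p_\infty),\ 2u^2+v(p-p_\infty),\ 0\big).
\end{equation}
We denote the components of vectors by superscripts, as in $f=(f^p,f^u,f^S)$.

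\section{Construction of Approximate Solutions}

Let $h>0$ be small. Set $\tau=h/4$, $t_n=n\tau$ and $r_j=1+jh$ for $n,j\ge0$. For $t_n\le t<t_{n+1}$, the approximate solution is $U^h(t,\cdot)=U^n$. On the $j$-th cell $(r_j,r_{j+1})$, the function $U^n$ is a profile \eqref{profile} with parameters $(P_j,b_j,S_j)$. The initial parameters are chosen so that $U^0(r_j+)=\bar U(r_j+)$.

Suppose that $U^n$ has been constructed. Let $U_j^\pm=U^n(r_j\pm)$, with $U_0^-$ the wall state of \S2.2 associated with $U_0^+$. Let $R_j$ be the Riemann solution with states $U_j^\mp$, and let $\alpha_j=(\alpha_{j,1},\alpha_{j,2},\alpha_{j,3})$ be its strengths. Thus $\alpha_{0,1}=\alpha_{0,2}=0$. Define
\[
\sigma_j=r_j\alpha_j,\qquad \sigma_j^a=r_j\alpha_j^a,\qquad \Pi=p_0^--p_\infty .
\]
Then
\begin{equation}\label{DP}
P_0=\Pi+\sigma_{0,3},\qquad P_j-P_{j-1}=\sigma_{j,1}+\sigma_{j,3}\quad(j\ge1).
\end{equation}

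\subsection{The sampling step}
Let $\xi_0,\xi_1,\dots$ be independent and uniformly distributed on $(-2,2)$, and write $\xi=\xi_n$. Put
\[
(\zeta_j,\hat r_j)=
\begin{cases}
(R_j(\xi)-U_j^+,\ r_j)&\text{if }\xi>0,\\
(R_{j+1}(\xi)-U_{j+1}^-,\ r_{j+1})&\text{if }\xi<0.
\end{cases}
\]
The intermediate function $U^*$ has the parameters
\begin{equation}\label{sample}
P_j^*=P_j+\hat r_j\zeta_j^p,\qquad
b_j^*=b_j+r_j\hat r_j\zeta_j^u-h\sum_{l<j}\hat r_l\zeta_l^u,\qquad
S_j^*=S_j+\zeta_j^S .
\end{equation}
The sum in $b_j^*$ is the nonlocal correction mentioned in \S1.

\subsection{The source step}
Define
\[
m_j=r_j\int_\R\big(R_j^u(\xi)-u_j^{\sgn\xi}\big)d\xi,\qquad
F_j=f^p(U_j^+),\qquad B_j=r_jf^u(U_j^+)+\sum_{l\le j}m_l .
\]
These quantities depend only on $U^n$. The parameters of $U^{n+1}$ are
\begin{equation}\label{source}
P_j^*+\tau F_j,\qquad b_j^*+\tau B_j,\qquad S_j^*.
\end{equation}

The total nonlocal contribution to $b_j$ in the two steps is
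\[
Z_j=\tau\sum_{l\le j}m_l-h\sum_{l<j}\hat r_l\zeta_l^u .
\]
Let $\E_n$ denote expectation conditional on $\xi_0,\dots,\xi_{n-1}$. The density of $\xi$ is $\frac14=\tau/h$, and $R_0(\xi)=U_0^-$ for $\xi<0$. Hence all terms but one cancel in the mean:
\begin{equation}\label{meanZ}
\E_nZ_j=\tau r_j\int_0^2\big(R_j^u(\xi)-u_j^+\big)d\xi=O(h\sigma_j^a).
\end{equation}

\section{Glimm-Type Functional}

Put $\nu=(1-\beta)/8$ and $\Theta(t,r)=(r+\nu t)^\beta$. The weights of the three families are
\[
\omega_1=A_0\Theta\Big(2-\frac1r\Big),\qquad \omega_2=1,\qquad \omega_3=1+\frac\Theta r .
\]
The constant $A_0\ge1$ will be fixed in \S7 in terms of the equation of state. Note that $\Theta\ge1$, that $\Theta$ is non-decreasing in $r$, and that $\Theta/r$ is decreasing in $r$.

\begin{lemma}\label{weights}
We have $\partial_r\omega_1>0>\partial_r\omega_3$. For $i=1,3$,
\[
\max\{1,\Theta/r\}\le\omega_i\le C\Theta,\qquad
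(1-\beta)\frac{\Theta}{r^2}\le|\partial_r\omega_i|\le C\omega_i,\qquad
0\le\partial_t\omega_i\le\frac18|\partial_r\omega_i| .
\]
Moreover, $\Theta$, $\omega_i$ and $\partial_r\omega_i$ change by a factor $1+O(h)$ when $(t,r)$ moves by $O(h)$.
\end{lemma}

\begin{proof}
With $s=r+\nu t\ge r\ge1$, the statements follow from
\begin{align*}
\partial_r\omega_1&=A_0\Theta\Big(\frac\beta s\Big(2-\frac1r\Big)+\frac1{r^2}\Big),&
\partial_t\omega_1&=A_0\Theta\frac{\nu\beta}s\Big(2-\frac1r\Big),\\
\partial_r\omega_3&=-\frac\Theta{r^2}\Big(1-\frac{\beta r}s\Big),&
\partial_t\omega_3&=\frac{\nu\beta\Theta}{rs}.\qedhere
\end{align*}
\end{proof}

Write $\Theta_j=\Theta(t_n,r_j)$ and $\omega_{j,i}=\omega_i(t_n,r_j)$. We call $\omega_{j,i}\sigma_{j,i}$ the \emph{weighted strength} of a wave.

\begin{definition}
At the level $n$, define
\begin{align*}
L&=4\Theta_0|\Pi|+\sum_{j,i}\omega_{j,i}|\sigma_{j,i}|,\\
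Q&=\sum\big\{\omega_{j,i}|\sigma_{j,i}|\,\omega_{l,k}|\sigma_{l,k}|:\ j<l,\ \text{the two waves approach}\big\},\\
D&=\Theta_0|\Pi|+\sum_j\sum_{i=1,3}|\partial_r\omega_i(t_n,r_j)|\,|\sigma_{j,i}| .
\end{align*}
The Glimm-type functional is $\mathcal G=L+KQ$, with $K$ to be fixed in \S7.
\end{definition}

A superscript $n$ indicates the level when necessary. By Lemma \ref{weights},
\begin{equation}\label{Dlow}
\Theta_0|\Pi|+\sum_j\frac{\Theta_j\sigma_j^a}{r_j^2}\le CD,\qquad D\le CL .
\end{equation}

We now express the size of the solution in terms of
\[
N_j=|\Pi|+\sum_{l\le j}\sigma_l^a .
\]

\begin{lemma}\label{point}
Suppose that $L\le\delta$, with $\delta$ small, and that $S_j\to S_\infty$ as $j\to\infty$. Then $N_j\le\delta$. On the $j$-th cell and in the fan $R_j$,
\begin{equation}\label{size}
|p-p_\infty|+|u|\le C\frac{N_j}{r_j},\qquad |U-U_\infty|\le\frac{C\delta}{r_j}.
\end{equation}
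Furthermore,
\begin{equation}\label{hardy}
\sup_j\frac{\Theta_jN_j}{r_j}\le L,\qquad
\sup_j\frac{\Theta_jN_j}{r_j^2}+\sum_j\frac{h\Theta_jN_j}{r_j^3}\le CD .
\end{equation}
The functions $U^*$ and $U^{n+1}$ stay within $C\delta$ of $U_\infty$, their entropy tends to $S_\infty$ at infinity, and
\begin{equation}\label{lip}
|Z_j|\le C\delta h,\qquad \|U^{n+1}-U^n\|_{L^1(1,\infty)}\le C\delta h .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{DP}, $|P_j|\le N_j$. The velocity does not jump across a contact wave and $u_0^-=0$, so
\begin{equation}\label{b}
|b_j|\le\sum_{l\le j}r_l^2|u_l^+-u_l^-|\le C\sum_{l\le j}r_l\sigma_l^a\le Cr_jN_j .
\end{equation}
Also $|S_j-S_\infty|\le C\sum_{l>j}|\sigma_l|/r_l\le C\delta/r_j$. These bounds give \eqref{size}.

Since $\Theta/r$ is decreasing, we have
\[
\frac{\Theta_j}{r_j}\le\frac{\Theta_l}{r_l}\quad(l\le j),\qquad
\sum_{j\ge l}\frac{h\Theta_j}{r_j^3}\le C\frac{\Theta_l}{r_l^2}.
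\]
Inserting the definition of $N_j$ and using \eqref{Dlow}, we obtain \eqref{hardy}.

Finally, $|\zeta_j|\le C(|\alpha_j|+|\alpha_{j+1}|)$, $|m_j|\le C\sigma_j^a$ and $|f(U_j^+)|\le C\delta/r_j$. On the $j$-th cell,
\begin{equation}\label{incr}
U^{n+1}-U^n=\Big(\frac{\hat r_j\zeta_j^p+\tau F_j}{r},\
\frac{r_j\hat r_j\zeta_j^u+\tau r_jf^u(U_j^+)+Z_j}{r^2},\ \zeta_j^S\Big).
\end{equation}
The remaining assertions follow from this formula and from \eqref{sample}.
\end{proof}

In particular, the next level of the scheme is well defined. The hypotheses of Lemma \ref{point} are assumed in \S6 and \S7.1.

\section{Estimates of the Sampling Step}

The ray $\xi$ splits each fan into two parts, $\alpha_j=\alpha_j'+\alpha_j''$. The \emph{moving part} $\alpha_j''$ consists of the waves with speed greater than $\xi$ if $\xi>0$, and of those with speed less than $\xi$ if $\xi<0$. Only a rarefaction can be divided between the two parts. Set $\sigma_j'=r_j\alpha_j'$ and $\sigma_j''=r_j\alpha_j''$.

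The moving part that arrives at the node $r_j$ comes from the node with index
\[
\bar\jmath=j-1\ \ \text{if }\xi>0,\qquad \bar\jmath=j+1\ \ \text{if }\xi<0 .
\]
Let $I_j$ be the sum of $|\sigma'_{j,i}||\sigma''_{\bar\jmath,k}|$ over the approaching pairs, with $I_0=0$ if $\xi>0$. Stars denote the quantities associated with $U^*$.

\begin{lemma}\label{samp}
For $j\ge1$,
\begin{equation}\label{int}
\sigma_j^*=\sigma_j'+\sigma''_{\bar\jmath}+e_j+(0,d_j,0),
\end{equation}
where
\[
|e_j|\le C\Big(\frac{I_j}{r_j}+\frac{\delta h\sigma^a_{\bar\jmath}}{r_j^2}\Big),\qquad |d_j|=h|\alpha''_{\bar\jmath,2}| .
\]
At the wall, $\sigma_0^*=\sigma_0'$ and $\Pi^*=\Pi$ if $\xi>0$. If $\xi<0$, then $\sigma_0'=\sigma_0$ and
\begin{equation}\label{refl}
|\sigma^*_{0,3}-\sigma_{0,3}|+|\Pi^*-\Pi|\le C_0|\sigma''_{1,1}|+CI_0,
\end{equation}
where $C_0$ depends only on the equation of state and $U_\infty$.
\end{lemma}

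\begin{proof}
Let $j\ge1$, $\kappa=r_{\bar\jmath}/r_j$ and $\mathsf D=\operatorname{diag}(\kappa,\kappa,1)$. Put $\tilde\alpha=(\kappa\alpha''_{\bar\jmath,1},\alpha''_{\bar\jmath,2},\kappa\alpha''_{\bar\jmath,3})$.

\smallskip
\textbf{Case 1:} $\xi>0$. By \eqref{sample} and $r_{j-1}+h=r_j$,
\[
b_j^*-b_{j-1}^*=b_j-b_{j-1}+r_j^2\zeta_j^u-r_jr_{j-1}\zeta_{j-1}^u .
\]
Thus the velocity jump is transported with the same factor $\kappa$ as the pressure jump. The jump of $U^*$ at $r_j$ is therefore
\[
U_j^+-U_j^-+\zeta_j-\mathsf D\zeta_{j-1}
=\mathsf D\,J\big(\alpha''_{j-1};R_{j-1}(\xi)\big)+J(\alpha_j';U_j^-).
\]
The state $\tilde U=U^*(r_j-)$ is related to $R_{j-1}(\xi)$ as in Lemma \ref{dil}. By that lemma and \eqref{size}, the first term on the right is $J(\tilde\alpha;\tilde U)+O(\epsilon_j)$, where
\[
\epsilon_j=\delta h\,\alpha^a_{\bar\jmath}/r_j^2 .
\]
It follows that the pressure and entropy of $\Phi(\tilde\alpha;\tilde U)$ equal those of $U_j^-$ up to $O(\epsilon_j)$. Since $J$ does not depend on the velocity,
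\[
U^*(r_j+)=\Phi\big(\alpha_j';\Phi(\tilde\alpha;\tilde U)\big)+O(\epsilon_j).
\]
Lemma \ref{lax} now gives $\alpha_j^*=\alpha_j'+\tilde\alpha+O(I_j/r_j^2+\epsilon_j)$. Multiplying by $r_j$ yields \eqref{int}, because $r_j\tilde\alpha=\sigma''_{\bar\jmath}+(0,\pm h\alpha''_{\bar\jmath,2},0)$.

At the wall, $U^*(1+)=R_0(\xi)$. This state has the same wall state as $U_0^+$.

\smallskip
\textbf{Case 2:} $\xi<0$. Now
\[
b_j^*-b_{j-1}^*=b_j-b_{j-1}+r_jr_{j+1}\zeta_j^u-r_j^2\zeta_{j-1}^u,
\]
so the jump of $U^*$ at $r_j$ is
\[
J\big(\alpha_j';R_j(\xi)\big)+\mathsf D\,J(\alpha''_{j+1};U_{j+1}^-).
\]
The state $U^*(r_j-)$ has the pressure and entropy of $R_j(\xi)$. Also, $U_j^+$ is related to $U_{j+1}^-$ as in Lemma \ref{dil}. Hence
\[
U^*(r_j+)=\Phi\big(\tilde\alpha;\Phi(\alpha_j';U^*(r_j-))\big)+O(\epsilon_j),
\]
and \eqref{int} follows as before.

At the wall, $U^*(1+)=U_0^++(0,0,\alpha''_{1,2})+O(|\alpha''_{1,1}|)$. By \S2.2, the change of entropy alters $\mathfrak a$ by $O(|\sigma_{0,3}||\alpha''_{1,2}|)=O(I_0)$. Since $\Pi=p_0^+-p_\infty-\mathfrak a(U_0^+)$, we obtain \eqref{refl}.
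\end{proof}

Contact waves move slowly. The next lemma makes this quantitative.

\begin{lemma}\label{contact}
We have
\[
\E_n\sum_jh|\alpha''_{j,2}|+\E_n\|S^{n+1}-S^n\|_{L^1}\le C\delta\tau D/\Theta_0,
\]
where $S^n$ is the entropy component of $U^n$.
\end{lemma}

\begin{proof}
The contact wave at $r_j$ has speed $O(N_j/r_j)$ by \eqref{size}, so it moves with probability $O(N_j/r_j)$. By \eqref{hardy}, the first expectation is at most
\[
C\tau\sum_j\frac{N_j}{r_j^2}|\sigma_{j,2}|\le C\delta\tau D/\Theta_0 .
\]
The acoustic waves in $R_j$ change $S$ by $O((\alpha_j^a)^2)=O(\delta\sigma_j^a/r_j^2)$. The bound for the second expectation then follows from \eqref{Dlow}.
\end{proof}

\section{BV Bounds for the Source Step}

\subsection{Local estimates on the source step}
In the interior, the linear part of the source cancels against $m_j$.

\begin{lemma}\label{src}
We have
\begin{equation}\label{srcint}
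\sum_{j\ge1}\Theta_j|\sigma_j^{n+1}-\sigma_j^*|\le C\delta\tau D,
\end{equation}
and
\begin{equation}\label{srcwall}
\Theta_0\big|\sigma^{n+1}_{0,3}-\sigma^*_{0,3}-\tau\Pi\big|
+\Theta_0\big|\Pi^{n+1}-\Pi^*+\tau\Pi\big|\le C\delta\tau D .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $m_j=-r_j\int\xi\,dR_j^u(\xi)$. By \eqref{size}, the 3-wave has speeds $1+O(\delta/r_j)$. Across it, $u$ changes monotonically by $\alpha_{j,3}(1+O(\delta/r_j))$. The same holds for the 1-wave with both signs reversed. Therefore
\begin{equation}\label{m}
m_j=-\sigma_{j,1}-\sigma_{j,3}+O(\delta\sigma_j^a/r_j).
\end{equation}

Let $j\ge1$, and let $\Delta$ denote the difference between the values at the indices $j$ and $j-1$. Then
\[
|\Delta p^+|+|\Delta u^+|\le C\Big(\frac{\sigma_j^a}{r_j}+\frac{hN_j}{r_j^2}\Big),\qquad
|\Delta S^+|\le C\frac{|\sigma_j|}{r_j}.
\]
Write $f^u=p-p_\infty+\tilde f$, where $\tilde f=2u^2+(v-1)(p-p_\infty)$. By \eqref{size}, each of $\phi=f^p$ and $\phi=\tilde f$ satisfies
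\[
|\phi(U_j^+)|\le C\frac{\delta N_j}{r_j^2},\qquad
|\Delta\phi(U^+)|\le C\,Y_j,
\]
where
\[
Y_j=\frac{\delta\sigma_j^a}{r_j^2}+\frac{\delta hN_j}{r_j^3}+\frac{N_j|\sigma_j|}{r_j^2}.
\]
Now $\Delta B=\Delta P+m_j+\Delta\big(r\tilde f(U^+)\big)$. The linear terms in $\Delta P+m_j$ cancel, by \eqref{DP} and \eqref{m}. Hence
\[
|\Delta F|+|\Delta B|/r_j\le CY_j .
\]
Moreover, $\sum_j\Theta_jY_j\le C\delta D$ by \eqref{Dlow} and \eqref{hardy}.

The source step changes the jump at $r_j$ by $\tau(\Delta F/r_j,\Delta B/r_j^2,0)$. It changes the pressure on the left of $r_j$ by $\tau F_{j-1}/r_j$, and it leaves the entropy unchanged. By Lemma \ref{lax}(ii),
\[
|\sigma_j^{n+1}-\sigma_j^*|\le C\tau\Big(Y_j+\frac{|F_{j-1}|}{r_j}|\sigma_j^*|\Big).
\]
Here $\Theta_j|F_{j-1}|/r_j\le C\delta D$ by \eqref{hardy}, and $\sum_j|\sigma_j^*|\le C\delta$ by Lemma \ref{samp}. This proves \eqref{srcint}.

At the wall, $U^{n+1}(1+)=U^*(1+)+\tau(F_0,B_0,0)$. We have $F_0=O(\delta N_0)$ and, by \eqref{DP} and \eqref{m},
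\[
B_0=P_0+m_0+O(\delta N_0)=\Pi+O(\delta N_0).
\]
Since $\nabla\mathfrak a=(0,1,0)+O(\delta)$ and $\Theta_0N_0\le CD$, we obtain \eqref{srcwall}.
\end{proof}

\subsection{Global estimates}
We now fix $A_0=6C_0+1$, with $C_0$ as in \eqref{refl}.

\begin{proposition}\label{main}
There are positive constants $K$, $\delta_0$ and $h_0$ with the following property. If $h\le h_0$, $\mathcal G^n\le\delta\le\delta_0$ and $S_j\to S_\infty$, then
\begin{equation}\label{super}
\E_n\mathcal G^{n+1}\le\mathcal G^n-\tfrac18\tau D^n .
\end{equation}
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\smallskip
\textbf{1.} \emph{Motion of the waves.} Regard $\sigma'_{j,i}$ and $\sigma''_{j,i}$ as separate pieces. They have the same sign, and no two pieces of one fan approach. So this splitting changes neither $L$ nor $Q$.

Carry the moving pieces to their new nodes, and give every piece the weight of its node at time $t_{n+1}$. Let $X$ be the resulting change in the sum of the absolute weighted strengths. Let $\bar X$ be the sum of the absolute values of the individual changes. Only acoustic pieces contribute to $X$ and $\bar X$.

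A 1-wave can move only to the left and a 3-wave only to the right. In both cases the weight decreases in that direction. Each acoustic wave moves as a whole with probability at least $\frac18$. By Lemma \ref{weights}, its contribution to $\E_nX$ is at most
\[
\Big(\frac\tau8-\frac h8+O(h^2)\Big)|\partial_r\omega_i(t_n,r_j)||\sigma_{j,i}| .
\]
Since $h=4\tau$, we obtain for small $h$
\begin{equation}\label{X}
\E_nX\le-\frac\tau4\big(D-\Theta_0|\Pi|\big),\qquad \bar X\le C\tau D .
\end{equation}

\smallskip
\textbf{2.} \emph{Error terms.} Let $\mathcal I$ be the part of $Q^n$ that comes from the pairs counted in the sums $I_j$. Every such pair contains an acoustic wave. That wave has weight at least $\Theta/r$, and the other has weight at least $1$. Hence
\[
\sum_{j\ge0}\Theta_jI_j/r_j\le C\mathcal I .
\]
Let $\mathcal E$ be the sum of $\Theta_0I_0$, $\sum_j\Theta_j|e_j|$, $\sum_j|d_j|$ and the left-hand sides of \eqref{srcint} and \eqref{srcwall}. By \eqref{Dlow} and Lemmas \ref{samp}, \ref{contact} and \ref{src},
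\begin{equation}\label{E}
\E_n\mathcal E\le C\E_n\mathcal I+C\delta\tau D .
\end{equation}
The terms $d_j$ affect only contact waves, whose weight is $1$. All other weights are $O(\Theta_j)$. So these errors change the weighted strengths by at most $C\mathcal E$ in total.

\smallskip
\textbf{3.} \emph{The change of $L$.} Put $\Theta_0^+=\Theta(t_{n+1},1)$ and $\mathcal R=\Theta_0^+|\sigma''_{1,1}|$. Note that $\Theta_0^+\le(1+\tau/8)\Theta_0$ and $\omega_3(t_{n+1},1)\le2\Theta_0^+$.

The pieces that reach the wall disappear, which lowers $L$ by at least $A_0\mathcal R$. By \eqref{refl}, their effect on $\sigma_{0,3}$ and $\Pi$ raises $L$ by at most $6C_0\mathcal R+C\mathcal E$. The terms $\pm\tau\Pi$ in \eqref{srcwall}, together with the growth of $\Theta(t,1)$, contribute at most
\[
\big(4(1-\tau)\Theta_0^+-4\Theta_0+2\tau\Theta_0^+\big)|\Pi|\le-\tau\Theta_0|\Pi| .
\]
Merging the pieces of one family at a node does not increase $L$. Therefore
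\begin{equation}\label{dL}
L^{n+1}-L^n\le X-\tau\Theta_0|\Pi|-\mathcal R+C\mathcal E .
\end{equation}

\smallskip
\textbf{4.} \emph{The change of $Q$.} The motion preserves the order of the pieces. The pairs that meet at a node are no longer counted, and this lowers $Q$ by $\mathcal I$.

Consider two pieces with weighted strengths $x$ and $y$. If they belong to different families, or are both contact waves, their contribution to $Q$ is $|x||y|$ or zero. If they belong to the same acoustic family, it is $x^s|y|+x^ry^s$. Here $x^s$ and $x^r$ are the absolute values of the shock part and the rarefaction part of $x$. These expressions are subadditive in $x$ and in $y$, and Lipschitz in $x$ with constant $|y|$ and vice versa.

Thus merging does not increase $Q$. Any other modification of the weighted strengths changes $Q$ by at most its size times the total weighted strength, which remains $O(\delta)$ throughout. We conclude that
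\begin{equation}\label{dQ}
Q^{n+1}-Q^n\le-\mathcal I+C\delta\big(\bar X+\mathcal E+\mathcal R+\tau D\big).
\end{equation}

Combining \eqref{X}--\eqref{dQ}, we find a constant $C_1$, independent of $K$ and $\delta$, such that
\[
\E_n\mathcal G^{n+1}-\mathcal G^n\le-\frac\tau4D-\E_n\mathcal R-(K-C_1)\E_n\mathcal I
+C_1(1+K)\delta\big(\tau D+\E_n\mathcal R+\E_n\mathcal I\big).
\]
Take $K=C_1+1$, and then $\delta_0$ so small that $C_1(1+K)\delta_0\le\frac18$.
\end{proof}

For the initial data we have $\omega_i(0,r)\le Cr^\beta$ and, for $j\ge1$,
\[
|\alpha_j|\le C|\bar U(r_j+)-\bar U(r_{j-1}+)|+\frac{Ch}{r_j}|\bar U(r_{j-1}+)-U_\infty| .
\]
Also $|\alpha_0|+|\Pi|\le C|\bar U(1+)-U_\infty|$. Since $|\bar U(r+)-U_\infty|\le\int_{(r,\infty)}|d\bar U|$, hypothesis $\mathbf{(H_2)}$ and Fubini's theorem give $\mathcal G^0\le C_2\varepsilon$ for small $\varepsilon$.

From now on, $\delta=8C_2\varepsilon$, and $\varepsilon$ is so small that $\delta\le\delta_0$. We stop the scheme at
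\[
n_*=\inf\{n:\mathcal G^n>\delta\}.
\]

\begin{proposition}\label{global}
We have $\mathbb P(n_*<\infty)\le\frac18$. Moreover,
\begin{equation}\label{sums}
\E\sum_{n<n_*}\tau D^n\le\delta,\qquad
\E\sum_{n<n_*}\Theta(t_n,1)\|S^{n+1}-S^n\|_{L^1}\le C\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
The event $\{n<n_*\}$ depends only on $\xi_0,\dots,\xi_{n-1}$. Summing \eqref{super} therefore gives, for every $M$,
\[
\E\,\mathcal G^{\min(M,n_*)}+\frac18\E\sum_{n<\min(M,n_*)}\tau D^n\le\mathcal G^0\le\frac\delta8 .
\]
The first term is at least $\delta\,\mathbb P(n_*\le M)$. Letting $M\to\infty$ proves the first two assertions. The last one follows from Lemma \ref{contact}.
\end{proof}

\section{Convergence and Consistency}

Call $(\eta,q,\psi)$ an \emph{admissible triple} if it occurs in Definition \ref{def}. In this section, $C_\psi$ and $O_\psi$ may also depend on $\psi$.

\begin{lemma}\label{cons}
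Let $(\eta,q,\psi)$ be admissible and $n<n_*$, and evaluate $\psi$ at time $t_{n+1}$. Then
\begin{equation}\label{step}
\E_n\int\psi\big(\eta(U^{n+1})-\eta(U^n)\big)dr
\le\tau\int\Big(\psi_rq+\psi\frac{\nabla\eta\cdot g}r\Big)(U^n)\,dr+C_\psi h^2 .
\end{equation}
For the first three pairs in \eqref{pairs}, the reverse inequality holds with $-C_\psi h^2$.
\end{lemma}

\begin{proof}
Let $\hat U_j=U_j^+$ if $\xi>0$, and $\hat U_j=U_{j+1}^-$ if $\xi<0$. On the $j$-th cell, $U^n=\hat U_j+O(h)$. By \eqref{lip}, \eqref{incr} and Taylor's formula,
\begin{align*}
\eta(U^{n+1})-\eta(U^n)={}&\eta(\hat U_j+\zeta_j)-\eta(\hat U_j)+\frac\tau r(\nabla\eta\cdot f)(U^n)\\
&+\frac{Z_j}{r^2}\,\partial_u\eta(U^n)+O(h|\zeta_j|+h^2).
\end{align*}
Multiply by $\psi$, integrate, and apply $\E_n$. Since $\sum_j(|\zeta_j|+\sigma_j^a)\le C\delta$, the remainder contributes $O_\psi(h^2)$. By \eqref{meanZ}, so does the term with $Z_j$.

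In the first difference on the right, replace $\psi$ by its value at the node from which the sample is taken. This costs another $O_\psi(h^2)$. By \eqref{fan}, that difference then contributes
\[
\tau\sum_j\psi(r_j)\int_\R\big(\eta(R_j)-\eta(U_j^{\sgn\xi})\big)d\xi
\le\tau\sum_j\psi(r_j)\big(q(U_j^-)-q(U_j^+)\big),
\]
with equality for the first three pairs. Inside the cells, $\partial_rU^n=k(U^n)/r$. Hence the last sum equals
\[
\int\Big(\psi_rq+\psi\frac{\nabla\eta\cdot Ak}r\Big)(U^n)\,dr+\psi(1)q(U_0^-).
\]
The boundary term vanishes for admissible triples, because $u_0^-=0$. Finally, $Ak+f=g$ by \eqref{f}.
\end{proof}

\begin{theorem}[Existence]\label{exist}
Assume $\mathbf{(H_1)}$ and let $\beta\in[0,1)$. There are positive constants $\varepsilon_0$ and $C$ such that, if $\mathbf{(H_2)}$ holds with $0<\varepsilon\le\varepsilon_0$, then problem \eqref{euler} and \eqref{data} has a global entropy solution $U$. For all $t,s\ge0$, it satisfies
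\begin{gather}
\|r(U(t,\cdot)-U_\infty)\|_{L^\infty}+\TV\{r(U(t,\cdot)-U_\infty);(1,\infty)\}\le C\varepsilon,\label{tv}\\
\|U(t,\cdot)-U(s,\cdot)\|_{L^1(1,\infty)}\le C\varepsilon|t-s|.\label{time}
\end{gather}
\end{theorem}

\begin{proof}
\textbf{1.} \emph{Choice of the samples.} Choose a sequence of admissible triples $(\eta_k,q_k,\psi_k)$ that is dense in the following sense. Every admissible test function is a $C^1$ limit of members of the sequence with the same pair and with supports in a fixed compact set. Put
\[
G_k^n=\int\psi_k(t_{n+1},r)\big(\eta_k(U^{n+1})-\eta_k(U^n)\big)dr,\qquad
M_k=\sum_{n<n_*}\big(G_k^n-\E_nG_k^n\big).
\]
The terms of $M_k$ are orthogonal. Each is $O_{\psi_k}(h)$ by \eqref{lip}, and only $O_{\psi_k}(1/h)$ of them are nonzero. Hence $\E M_k^2\le c_kh$ for some $c_k>0$ independent of $h$, and
\[
\E\sum_{k\ge1}2^{-k}\frac{M_k^2}{c_kh}\le1 .
\]
Apply Markov's inequality to this sum and to the two sums in \eqref{sums}. Together with Proposition \ref{global}, it shows that the following hold simultaneously with probability at least $\frac12$:
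\begin{equation}\label{good}
\begin{gathered}
n_*=\infty,\qquad M_k^2\le2^{k+3}c_kh\quad\text{for all }k,\\
\sum_n\tau D^n\le8\delta,\qquad \sum_n\Theta(t_n,1)\|S^{n+1}-S^n\|_{L^1}\le C\delta^2 .
\end{gathered}
\end{equation}
For each $h$, fix a sequence $(\xi_n)$ for which \eqref{good} holds.

\smallskip
\textbf{2.} \emph{Compactness.} We have $L^n\le\delta$ for all $n$. By \eqref{DP}, the variation of $r(p-p_\infty)$ is at most $\delta$. By \eqref{b}, the variation of $ru=b/r$ is at most
\[
C\sum_l\sigma_l^a+C\sum_lr_l\sigma_l^a\int_{r_l}^\infty\frac{dr}{r^2}\le C\delta .
\]
The variation of $r(S-S_\infty)$ is at most $2\sum_{j\ge1}r_j|S_j-S_{j-1}|\le C\delta$. In view of \eqref{size} and \eqref{lip}, $U^h$ satisfies \eqref{tv}, and it satisfies \eqref{time} with $|t-s|+h$ in place of $|t-s|$.

By Helly's theorem, along a sequence $h\to0$ we have $U^h(t,\cdot)\to U(t,\cdot)$ in $L^1_{\rm loc}$ for every $t\ge0$. The limit satisfies \eqref{tv}, \eqref{time} and $U(0,\cdot)=\bar U$.

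\smallskip
\textbf{3.} \emph{Consistency.} Summation by parts gives
\[
\sum_nG_k^n=-\int\psi_k(0,r)\eta_k(U^0)\,dr-\iint\partial_t\psi_k\,\eta_k(U^h)\,dr\,dt .
\]
Summing \eqref{step} over $n$ therefore yields
\[
\mathcal N(U^h;\eta_k,\psi_k)\ge-|M_k|-C_{\psi_k}h .
\]
For the first three pairs, we obtain in the same way $|\mathcal N|\le|M_k|+C_{\psi_k}h$. Let $h\to0$, using \eqref{good} and dominated convergence. By the density of the test functions, $U$ is an entropy solution.
\end{proof}

\begin{remark}
For a barotropic gas, delete the entropy component, the second family and the energy equation. Use the mechanical energy $(\rho E,(\rho E+p)u)$ in place of the last pair in \eqref{pairs}. The proof is otherwise unchanged, and it gives \eqref{tv}, \eqref{time} and parts {\rm(i)--(ii)} of Theorem \ref{asym} below.
\end{remark}

\section{Asymptotic Behavior of the Solution}

The time dependence of the weights now gives the rate at which the gas returns to rest.

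\begin{theorem}[Asymptotic behavior]\label{asym}
The solution constructed in Theorem \ref{exist} has the following properties.
\begin{enumerate}
\item[\rm(i)] For every $t\ge0$ and almost every $r>1$,
\[
\TV\{(p,u)(t,\cdot)\}\le C\varepsilon(1+t)^{-\beta},\qquad
|p-p_\infty|+|u|\le C\varepsilon(t+r)^{-\beta}.
\]
\item[\rm(ii)] The local decay estimate
\[
\int_0^\infty\Big\|\frac{(t+r)^\beta}{r}\big(|p-p_\infty|+|u|\big)\Big\|_{L^\infty(1,\infty)}dt\le C\varepsilon
\]
holds. In particular, $(p,u)(t,\cdot)\to(p_\infty,0)$ in $L^1_{\rm loc}$ as $t\to\infty$, also when $\beta=0$.
\item[\rm(iii)] There is a function $S_*(r)$ such that $\|S(t,\cdot)-S_*\|_{L^1(1,\infty)}$ tends to zero and is at most $C\varepsilon^2(1+t)^{-\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $\Theta$ is comparable to $(t+r)^\beta$. At the level $n$, adding the jumps and the variation of the profiles gives
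\[
\TV\{(p,u)\}\le C\sum_j\Big(\frac{\sigma_j^a}{r_j}+\frac{hN_j}{r_j^2}\Big)
\le C\Big(|\Pi|+\sum_j\frac{\sigma_j^a}{r_j}\Big)\le\frac{CL}{\Theta_0}.
\]
By \eqref{size} and \eqref{hardy}, on the $j$-th cell we have
\[
\Theta_j\big(|p-p_\infty|+|u|\big)\le CL,\qquad
\frac{\Theta_j}{r_j}\big(|p-p_\infty|+|u|\big)\le CD .
\]
The total variation and the $L^\infty$ norm are lower semicontinuous under $L^1_{\rm loc}$ convergence. So (i) follows from $L\le\delta$, and the estimate in (ii) follows from \eqref{good} and Fatou's lemma.

For fixed $R$, the function $t\mapsto\|(p-p_\infty,u)(t,\cdot)\|_{L^1(1,R)}$ is thus integrable. It is Lipschitz by \eqref{time}, so it tends to zero.

Finally, the last bound in \eqref{good} gives, for any $t\le s_0<s_1<\dots<s_M$,
\[
\sum_{l=1}^M\|S(s_l,\cdot)-S(s_{l-1},\cdot)\|_{L^1}\le C\varepsilon^2(1+t)^{-\beta}.
\]
Hence $S(t,\cdot)-S_\infty$ has bounded variation in time with values in $L^1$. It therefore converges as $t\to\infty$, and (iii) follows.
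\end{proof}

\begin{remark}
The exponents are the natural ones for the linearized problem of \S3. There an incoming jump of size $\alpha$ at radius $r$ reaches the wall with size $r\alpha$, which explains the weight $r$ in $\mathbf{(H_2)}$. An outgoing pulse decays exactly like $1/t$. For the nonlinear problem, Landau \cite{Lan} predicted the rate $t^{-1}(\log t)^{-1/2}$, which we do not reach.

We also make no claim about uniqueness or about cylindrical symmetry, where the cancellation of \S3 is incomplete. The ball cannot be removed by this method, since a converging shock does not remain weak near the origin.
\end{remark}

\end{document}
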